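\documentclass[11pt,english]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{Frequently hypercyclic entire functions have no exceptional value}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Herzog proved that some zero-free entire functions are hypercyclic for the differentiation operator. We show that none of them is frequently hypercyclic. More precisely, a frequently hypercyclic function has no finite Picard or Borel exceptional value, and the number of times it takes a given value in the disc of radius $r$ is never $o(r)$. This bound is optimal. It still holds if the natural lower density is replaced by the lower logarithmic density, but not if it is replaced by the upper density: we construct zero-free functions which are upper frequently hypercyclic.
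\end{abstract}
\maketitle

\section{Introduction}
Let $H(\C)$ be the space of entire functions, with the topology of locally uniform convergence, and let $D:f\mapsto f'$. For $f\in H(\C)$ and $U\subset H(\C)$ we put $N(f,U)=\{n\in\N: D^nf\in U\}$. The function $f$ is called \textit{hypercyclic} if $N(f,U)\neq\emptyset$ for every non-empty open set $U$. It is called \textit{frequently hypercyclic} if all these sets have positive lower density. Hypercyclic functions were discovered by MacLane \cite{Mac}, and frequently hypercyclic ones by Bayart and Grivaux \cite{BG}, who introduced the notion. Using instead the lower logarithmic density or the upper density, one defines \textit{log-frequently} and \textit{upper frequently} hypercyclic functions.

How does the frequency of the visits affect the function itself? As far as growth is concerned, the answer is known from the works of Blasco, Bonilla and Grosse-Erdmann \cite{BBG}, Drasin and Saksman \cite{DS}, and Mouze and Munnier \cite{MM}. In this paper we deal with the distribution of values. For hypercyclic functions, the basic result is due to Herzog \cite{Her}.

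\begin{theorem}\label{herzog}
There exists a hypercyclic entire function without zeros.
\end{theorem}

Bernal-Gonz\'alez \cite{Ber} extended this to the operators $\Phi(D)$ with $\Phi$ non-constant of exponential type zero. The growth of zero-free hypercyclic functions, which are always of infinite order, was studied by Bernal-Gonz\'alez, Bonilla and Costakis \cite{BBC}, and multiplicative groups of such functions were built in \cite{BCCS}. Thus one is led to ask: can a frequently hypercyclic function omit a value and, more generally, how few zeros can it have? Baire category arguments are of no help here, and to our knowledge these questions had not been settled. The closest result is that of Beise and M\"uller \cite[Theorem 1.3]{BM}: a function $e^{cz}f_0(z)$, with $f_0$ of exponential type zero, is never frequently hypercyclic. It says nothing about functions of infinite order.

We answer both questions, with no assumption on the growth. Let $n_f(r)$ be the number of zeros of $f$ in $|z|\le r$, counted with multiplicity. We prove that if $f$ is frequently hypercyclic, or merely log-frequently hypercyclic, then
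$$\limsup_{r\to+\infty}\frac{n_{f-a}(r)}{r}>0\quad\hbox{for every }a\in\C,$$
and the exponent of convergence of the zeros of $f-a$ equals the order of $f$. We refer to Theorem \ref{main} below. The upper limit can be arbitrarily small (Proposition \ref{sharp}), whereas Theorem \ref{herzog} does extend to upper frequent hypercyclicity (Theorem \ref{upper}).

A frequently hypercyclic function has many very small Taylor coefficients, so the problem is related to the value distribution of gap series. However, the classical results require finite order or finite lower order, as in P\'olya \cite{Pol} and Hayman \cite{Hay1}, or exponents with $\sum 1/n_k<\infty$, as in the theorems of Fej\'er, Biernacki and Murai (see \cite{Mur}). In our situation the growth is arbitrary, no coefficient needs to vanish, and the small ones may form only a small proportion of all coefficients. We rely on three classical ideas: the interpolation of Taylor coefficients by functions of small exponential type, as in the work of Carlson and P\'olya, the Wiman--Valiron method \cite{Hay2}, and Cartan's use of Wronskians in the disc \cite{Car}. They allow us to show that if $e^g$ has many small coefficients, then on a slightly smaller disc $g$ is the sum of a function of $z^d$ and of a much smaller remainder. We remove the first term and iterate.

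In Section \ref{prel} we gather some lemmas on densities and holomorphic functions. Section \ref{finite} treats functions of finite order. In Section \ref{good} we describe the points of a typical circle at which $\re g$ is almost maximal, and we use this description in Section \ref{infinite} to prove the main result. Finally, Section \ref{examples} contains the examples.

\section{Densities and holomorphic functions: preliminary results}\label{prel}
We denote by $\Delta(w,r)$ the closed disc with center $w$ and radius $r$, and we set $\Delta_r=\Delta(0,r)$ and $\|F\|_r=\max_{\Delta_r}|F|$. Let $\U_q$ be the group of $q$-th roots of unity. For $F=\sum a_nz^n$ we put
$$S_{q,j}F(z)=\sum_{n\equiv j\bmod q}a_nz^n=\frac1q\sum_{\omega\in\U_q}\omega^{-j}F(\omega z),\qquad S_q=S_{q,0}.$$
Clearly $\|S_{q,j}F\|_r\le\|F\|_r$, and $S_{q,j}(Fe^u)=e^uS_{q,j}F$ whenever $S_qu=u$. If $f$ is hypercyclic, the sequence $(f^{(n)}(0))$ contains arbitrarily long blocks of non-zero terms, hence
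\begin{equation}\label{noclass}
S_{q,j}f\neq0\quad\hbox{for all }q\hbox{ and }j.
\end{equation}

\begin{definition}
The \textit{lower logarithmic density} of $E\subset\N$ is
$$\underline d_{\log}(E)=\liminf_{x\to+\infty}\frac1{\log x}\sum_{n\in E,\ n\le x}\frac1n.$$
\end{definition}

This number lies between the natural lower and upper densities of $E$ (see \cite[Section 2]{EM}). Therefore frequently hypercyclic functions are log-frequently hypercyclic, and the latter are upper frequently hypercyclic. We shall need a version of the rising sun lemma.

\begin{lemma}\label{sun}
Assume that $\underline d_{\log}(E)>\delta>0$. Let $E^*$ be the set of $n\in\N$ such that $\#(E\cap[n,n+W))\ge\delta W/8$ for all integers $1\le W\le n$. Then $\sum_{n\in E^*,\,n\le x}1/n\ge\frac\delta2\log x$ for $x$ large enough.
\end{lemma}

\begin{proof}
Start from $n=1$. If $n\in E^*$, move to $n+1$. Otherwise choose $W$ for which the condition fails and move to $n+W$. This partitions $\N$ into points of $E^*$ and blocks $J=[n,n+W)$ such that $\sum_{k\in E\cap J}1/k\le\delta W/(8n)\le\frac\delta4\sum_{k\in J}1/k$. The blocks which meet $[1,x]$ lie in $[1,2x]$, so they contribute at most $\frac\delta4\log x+O(1)$ to $\sum_{k\in E,\,k\le x}1/k$.
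\end{proof}

The next two lemmas are standard estimates, written in the form in which we use them.

\begin{lemma}\label{interp}
Let $\Phi$ be holomorphic near $\Delta(w,7R)$ and $0<\eps\le1$. Let $\zeta_1,\dots,\zeta_n\in\Delta(w,R)$ be collinear points with mutual distances at least $\eps R/n$. Then
$$\max_{\Delta(w,R)}|\Phi|\le(12/\eps)^n\max_i|\Phi(\zeta_i)|+2\cdot3^{-n}\max_{\Delta(w,7R)}|\Phi|.$$
\end{lemma}

\begin{proof}
On $\Delta(w,R)$, the sum of the moduli of the fundamental Lagrange polynomials is at most $\sum_i(2n/\eps)^{n-1}/((i-1)!(n-i)!)\le(4e/\eps)^n$. Hermite's integral formula bounds the interpolation error by the second term.
\end{proof}

\begin{lemma}\label{disc}
Let $\ell$ be large, $\Lambda=\ell^8$ and $\ell^{-2}\le\kappa\le2/3$. Let $\Phi$ be holomorphic near $\Delta_1$, with $\|\Phi\|_1\le1$.
\begin{enumerate}[(i)]
\item If $|\Phi|\le e^{-T}\le1$ on a disc $\Delta(z_1,e^{-3\ell})\subset\Delta_{1-\kappa}$, then $\|\Phi\|_{1-\kappa}\le e^{-T/\Lambda}$.
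\item If $\|\Phi\|_{1-\kappa}\ge e^{-A}$ with $1\le A\le e^{2\ell}$, then for all $s\in[1-\kappa,1-\kappa/2]$ outside a set of measure at most $\kappa/8$, we have $|\Phi|\ge e^{-\Lambda A}$ and $|\Phi'/\Phi|\le\Lambda A$ on $|z|=s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) An automorphism of the unit disc sending $z_1$ to $0$ maps $\Delta_{1-\kappa}$ into $\Delta_{1-\kappa^2/8}$, and the image of the small disc contains $\Delta_{e^{-3\ell}/2}$. It remains to apply the three circles theorem.

(ii) By Jensen's formula, applied after an automorphism, $\Phi$ has $n=O(A\kappa^{-2})$ zeros $z_i$ in $|z|<1-\kappa/4$. In this disc write $\Phi$ as a finite Blaschke product times $e^v$. Then $\re v\le0$, and $\re v\ge-A$ at some point of $\Delta_{1-\kappa}$. By Harnack's inequality, $|\re v|+|v'|=O(A\kappa^{-3})$ on $\Delta_{1-\kappa/2}$. Hence, on $|z|=s$, both $-\log|\Phi|$ and $|\Phi'/\Phi|$ are at most
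$$O(A\kappa^{-3})+2\sum_i\big|s-|z_i|\big|^{-1}.$$
Discard the $s$ within $\kappa/(32(n+1))$ of some $|z_i|$. The integral of the sum over the remaining $s$ is $O(n\ell)$, so the sum is $O(n\ell/\kappa)=O(A\ell^7)$ outside a further set of measure $\kappa/16$.
\end{proof}

Finally let us recall Borel's theorem \cite[Theorem 1.52]{YY}.

\begin{theorem}\label{borel}
Let $\varphi_i,u_i$, $1\le i\le n$, be entire functions such that $\sum\varphi_ie^{u_i}=0$. If the order of every $\varphi_i$ is smaller than the order of every $e^{u_k-u_l}$, $k\ne l$, then all the $\varphi_i$ vanish identically.
\end{theorem}

\section{Functions of finite order}\label{finite}
Here we interpolate the Taylor coefficients by a function with few zeros. This idea was applied to frequent hypercyclicity by Shkarin \cite{Shk} and by Beise and M\"uller \cite{BM}. We need a local form of it.

\begin{lemma}\label{slow}
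Let $N$ run through an unbounded subset of $\N$, and let $A_N$ be entire functions with $\log\|A_N\|_{10N}\le o(N)$ and $\log\|A_N\|_N\ge-o(N)$. Then, for all but $o(N)$ integers $n\in[N,2N]$,
$$|A_N(n)|\ge e^{-N}\quad\hbox{and}\quad\left|\frac{A_N(n)A_N(n+2)}{A_N(n+1)^2}-1\right|<\frac12.$$
\end{lemma}

\begin{proof}
By Jensen's formula, $A_N$ has $m=o(N)$ zeros $\zeta_i$ in $\Delta_{5N}$. In this disc write $A_N(\zeta)=e^{v(\zeta)}\prod_i((\zeta-\zeta_i)/N)$. The maximum principle on $\Delta_{10N}$ gives $\re v\le o(N)$, while $\re v\ge-o(N)$ at a point of $\Delta_N$. Thus $\re v=o(N)$ and $v'=o(1)$ on $\Delta_{3N}$. Discard the $O(m)$ integers within distance $3$ of a zero. The sums over the remaining $n$ of
$$\sum_i\log^+\frac N{|n-\zeta_i|}\quad\hbox{and}\quad\sum_i|n+1-\zeta_i|^{-2}$$
are $O(mN)$ and $O(m)$ respectively. So, with $O(m)$ further exceptions, these two quantities are at most $N/2$ and $1/10$. This suffices, since the quotient in the statement equals $e^{o(1)}\prod_i(1-(n+1-\zeta_i)^{-2})$.
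\end{proof}

\begin{proposition}\label{propfinite}
Let $f$ be an upper frequently hypercyclic function of finite order. Then $\limsup n_f(r)/r>0$, and the exponent of convergence $\lambda$ of the zeros of $f$ equals the order of $f$.
\end{proposition}

\begin{proof}
Observe that, for $c\neq0$, the coefficient of $w^m$ in $e^{cw}\sum h_iw^i$ is $c^mA(m)/m!$, where
\begin{equation}\label{newton}
A(\zeta)=\sum_ih_ic^{-i}\zeta(\zeta-1)\cdots(\zeta-i+1).
\end{equation}
Suppose first that the order $k$ of $f$ exceeds $\max(1,\lambda)$. By Hadamard's theorem, $k\ge2$ is an integer and $f=\Pi e^{cz^k}$, with $c\ne0$ and $\Pi$ of order less than $k$. For $0\le j<k$, we have $S_{k,j}f=z^jH(z^k)e^{cz^k}$, where $H=\sum h_iw^i$ has order less than $1$, and $H\ne0$ by \eqref{noclass}. For every small $\eps>0$ we have $|h_i|\le C_\eps\eps^i/i!$, whence $|A(\zeta)|\le C_\eps(1-\eps/|c|)^{-|\zeta|}$. So $A$ is a non-zero entire function of exponential type zero. By Lemma \ref{slow},
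$$|f^{(j+km)}(0)|\ge(km)!\,|c|^me^{-m}/m!\to+\infty$$
along a set of integers $m$ of density one. Then $\{n:|f^{(n)}(0)|<1\}$ has density zero, which is absurd. Therefore the order of $f$ is at most $\max(1,\lambda)$.

Suppose now that $n_f(r)=o(r)$. Then $f$ has order at most $1$, so
$$f(z)=bz^se^{b'z}\prod_i(1-z/z_i)e^{z/z_i},\qquad b\neq0.$$
Put $c_N=b'+\sum_{|z_i|\le N}1/z_i=O(\log N)$ and $H_N(z)=f(z)e^{-c_Nz}$. We have
$$\log\|H_N\|_{100N}\le O(\log N)+\sum_{|z_i|\le N}\log\Big(1+\frac{100N}{|z_i|}\Big)+O\Big(\sum_{|z_i|>N}\frac{N^2}{|z_i|^2}\Big)=o(N).$$
Let $E$ be the set of $n$ such that $f^{(n)}(0)$, $f^{(n+1)}(0)$, $f^{(n+2)}(0)$ are at distance less than $1/10$ from $1$, $1$, $-1$ respectively. Since $E$ has positive upper density, there are $\delta>0$ and infinitely many $N$ with $\#(E\cap[N,2N])\ge\delta N$. For $n\in E\cap[N,2N]$, Cauchy's inequality gives $9/10\le n!\,n^{-n}e^{|c_N|n+o(N)}$, so $|c_N|\ge1/2$ for these $N$, when they are large. Let $A_N$ be the sum \eqref{newton} for $H_N$ and $c_N$, restricted to $i\le3N$. Then $\|A_N\|_{10N}\le2\|H_N\|_{100N}$, $A_N(s)=s!\,bc_N^{-s}$, and $f^{(n)}(0)=c_N^nA_N(n)$ for $n\le3N$. The second inequality of Lemma \ref{slow} yields $\#(E\cap[N,2N])=o(N)$, a contradiction. Thus $\limsup n_f(r)/r>0$. In particular $\lambda\ge1$, and the order of $f$ is $\lambda$.
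\end{proof}

\section{Points of almost maximal real part}\label{good}
Throughout this section $\ell$ is a large real number, the implied constants are absolute, and
$$\tau=\ell^{-0.001},\qquad\sigma=\exp(-\ell^{0.9}).$$
We consider a non-zero holomorphic function $g=\sum_{k\ge1}g_kz^k$ on the unit disc with $|g|\le2e^\ell$, and we put $B(r)=\max_{|z|=r}\re g(z)$. We want to show that, on most circles, either $\re g$ has few high peaks or $g$ is close to a monomial.

\begin{definition}\label{defgood}
Let $0<r\le e^{-\tau}$, $M=\|g\|_r$ and $\nu>0$. The pair $(r,\nu)$ is \textit{good} for $g$ if there is $\rho\in[1,\ell^{1.002}]$ such that:
\begin{enumerate}
\item[(G1)] $M\ge1$, $B(r)\ge M/2$ and $\rho M/2\le\nu\le2\rho M$;
\item[(G2)] $re^{\sqrt\ell/\rho}<1$ and $\|g\|_{re^{s/\rho}}\le Me^{2s}$ for $0\le s\le\sqrt\ell$;
\item[(G3)] $B(re^s)\le B(r)+\nu s+\ell^4Ms^2$ for $|s|\le\ell^{-3}$;
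\end{enumerate}
and if moreover one of the following holds:
\begin{enumerate}
\item[(a)] there is a set $\Theta\subset\R/2\pi\Z$ with at most $\ell^{0.99}$ points such that, for all $\theta$,
$$\re g(re^{i\theta})\le B(r)-M\min\big(\sigma^2,\dist(\theta,\Theta)^2/4\big);$$
\item[(b)] $\|g-g_kz^k\|_r\le Me^{-\sqrt\ell}$ for some $1\le k\le\ell^2$.
\end{enumerate}
\end{definition}

The function $m(x)=\log\|g\|_{e^x}$ is convex, and its slope is at least $1$ since $g(0)=0$. As $m\le\ell+1$, we also have
\begin{equation}\label{slope}
m'_+(x)\le(\ell+1)/\tau\le\ell^{1.002}\quad\hbox{if }x\le-\tau\hbox{ and }m(x)\ge0.
\end{equation}
Set $\mu=\ell^{0.9}$ and $\eta=\ell^{-0.09}$. For the integers $n$ with $0\le n\mu\le m(-\tau)$, define $x_n$ by $m(x_n)=n\mu$. We say that $n$ is \textit{straight} if $x_{n-100}$ and $x_{n+101}$ are defined and if the slope of $m$ between them stays in $[\rho,(1+\eta)\rho]$, where $\rho=m'_+(x_{n-100})$. The total increase of $\log m'_+$ on $[x_0,-\tau]$ is $O(\log\ell)$, so all but $O(\eta^{-1}\log\ell)$ indices are straight.

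Let us fix a straight index $n$. Put $G(w)=g(e^{w/\rho})$, $w=\xi+iy$, and $I=[\rho x_n,\rho x_{n+1}]$. Thus $G$ has period $2\pi i\rho$ and $\mu/(1+\eta)\le|I|\le\mu$. Until the end of this section, $M=M(\xi)$ and $\mathcal B=\mathcal B(\xi)$ denote the maxima of $|G|$ and $\re G$ on the line $\re w=\xi$. The function $\mathcal B$ is convex, and $\log M$ has slope in $[1,1+\eta]$ within distance $90\mu$ of $I$. Hence, if $\dist(\xi,I)\le80\mu$, we have $|G(w+\zeta)e^{-\zeta}|\le eM$ for $|\zeta|\le1/\eta$. The Schwarz lemma and Cauchy's inequalities give
\begin{equation}\label{WV}
G^{(i)}(w+\zeta)=e^\zeta G(w)+O(\eta M)\quad\hbox{for }|\zeta|\le4\hbox{ and }i=0,1,2.
\end{equation}
It follows that $\mathcal B=M(1+O(\eta))$. If $\re G(w)=\mathcal B(\xi)$, then $\mathcal B'(\xi)=\re G'(w)$ and $\mathcal B''(\xi)\ge\re G''(w)$ whenever these derivatives exist. Consequently the increasing function $t(\xi)=\log(\rho\mathcal B'_+(\xi))$ satisfies
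\begin{equation}\label{t}
t(\xi)=\log(\rho M(\xi))+O(\eta),\qquad t'(\xi)\ge1-O(\eta)\ \hbox{ almost everywhere.}
\end{equation}

We call $\xi\in I$ \textit{regular} if $t(\xi+s)-t(\xi-s)\le\ell s$ for $0<s\le1$. By the Hardy--Littlewood maximal inequality, the other points of $I$ form a set of measure $O(\mu/\ell)$. At a regular point $\mathcal B$ is differentiable and
\begin{equation}\label{quad}
\mathcal B(\xi+s)\le\mathcal B(\xi)+\mathcal B'(\xi)s+2\ell Ms^2\quad\hbox{for }|s|\le1/\ell.
\end{equation}
Therefore $r=e^{\xi/\rho}$ and $\nu=e^{t(\xi)}$ satisfy (G1), (G2) and (G3). For regular $\xi$, we call $w=\xi+iy$ a \textit{peak} if $y$ is a local maximum point of $\re G(\xi+i\,\cdot)$ and $\re G(w)\ge\mathcal B-\sigma^2M$.

\begin{lemma}\label{peaks}
Let $\xi$ be regular. The peaks on $\re w=\xi$ have mutual distances at least $1$, and they satisfy $G(w)=M(1+O(\eta))$ and $G'(w)=\mathcal B'(\xi)(1+O(\ell\sigma))$. If there are at most $\ell^{0.99}$ of them in a period, then {\rm(a)} holds.
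\end{lemma}

\begin{proof}
At a peak $\im G'(w)=0$, so $G(w)=M(1+O(\eta))$ by \eqref{WV}. Using \eqref{WV} again, $\re G''(w+iv)\ge M/2$ for $-1\le v\le1$. This segment thus contains no other peak, and $\re G(w+iv)\le\mathcal B-Mv^2/4$ on it. Since every component of $\{y:\re G(\xi+iy)>\mathcal B-\sigma^2M\}$ contains a peak, the last assertion follows, $\Theta$ being the set of the numbers $\im w/\rho$. Finally, for $|\zeta|=\sigma$, Taylor's formula and \eqref{quad} give $\re((G'(w)-\mathcal B'(\xi))\zeta)\le O(\ell M\sigma^2)$, whence the estimate of $G'(w)$.
\end{proof}

\begin{lemma}\label{many}
The set $X$ of regular $\xi\in I$ for which neither {\rm(a)} nor {\rm(b)} holds has outer measure at most $\ell^{0.89}$.
\end{lemma}

\begin{proof}
Assume the contrary. We cover $[0,2\pi\rho]$ by at most $\ell^{0.103}$ intervals of length $\mu$. By Lemma \ref{peaks}, there are one of them, say $Y$, and a set $X'\subset X$ of outer measure at least $\ell^{0.787}$ such that $\xi+iY$ contains at least $\ell^{0.887}$ peaks for every $\xi\in X'$. Let $w_*=\xi_*+iy_*$ be the center of $I+iY$.

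\smallskip
\noindent\textit{Step 1: $G$ is close to an exponential on $I+iY$.} For $\xi\in X'$ consider
$$\Phi(w)=\mathcal B'(\xi)^{-2}\,G'(w)\,\overline{G'(2\xi-\overline w)}-1.$$
Since $M(\xi+s)M(\xi-s)\le M(\xi)^2e^{\eta|s|}$, we have $|\Phi|\le\exp(O(\ell^{0.81}))$ on $\Delta(w_*,70\mu)$. At the peaks on $\xi+iY$ we have $\Phi=O(\ell\sigma)$. Lemma \ref{interp}, with $\lceil\ell^{0.88}\rceil$ of these peaks and $\eps=1/\ell$, gives $|\Phi|\le\exp(-\ell^{0.88})$ on $\Delta(w_*,10\mu)$.

In particular $G'$ has no zero in this disc. There the harmonic function $\log|G'|-\log M(\xi_*)$ is at most $12\mu$, and it is at least $-\mu$ at a peak of $I+iY$. By Harnack's inequality, $\psi=G''/G'$ is $O(1)$ on $\Delta(w_*,9\mu)$. On the line $\re w=\xi$ we have $\Phi'/(1+\Phi)=2i\im\psi$. So $\im\psi=O(\exp(-\ell^{0.88}))$ at all points of $\Delta(w_*,9\mu)$ whose real part lies in $X'$.

Now choose $\lceil\ell^{0.8}\rceil$ points of $X'$ with mutual distances at least $1/\ell$. For $|y-y_*|\le\mu$, we apply Lemma \ref{interp} at these points to
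$$\zeta\mapsto\psi(\zeta+iy)-\overline{\psi(\overline\zeta+iy)}$$
on $\Delta(\xi_*,7\mu)$, with $\eps=\ell^{-2}$. We get $\im\psi=O(\exp(-\ell^{0.8}))$ on the square with center $w_*$ and side $2\mu$. The same bound follows for $\psi'$ on the concentric square of side $2\mu-2$. Hence, on the latter,
$$G'(w)=\beta ce^{\beta w}\big(1+O(\ell^2\exp(-\ell^{0.8}))\big)$$
with $c\ne0$ and $\beta$ real. Evaluating $\psi$ and $G'$ at a peak, we find $\beta=1+O(\eta)$ and $M(\xi)\le e^{O(\eta\mu)}|c|e^{\beta\xi}$ on $I$. We integrate from $w-\mu/3$ to $w$ and use $|G(w-\mu/3)|\le e^{-\mu/3}M(\re w)$. This gives
$$V(w):=c^{-1}e^{-\beta w}G(w)-1=O(\eps_0)\ \hbox{ on }I+iY,\qquad\eps_0=\exp(-\ell^{0.79}).$$

\smallskip
\noindent\textit{Step 2: propagation along a whole period.} If $\xi\in X'$, then $\xi+iY$ contains a peak, so $\mathcal B(\xi)\le|c|e^{\beta\xi}(1+O(\eps_0))$. Let $(y_k)_{k\in\Z}$ be the progression of difference $2\pi/\beta$ on which $ce^{i\beta y}>0$. We obtain, for $\xi\in X'$,
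\begin{equation}\label{onesided}
\re V(\xi+iy_k)\le O(\eps_0)\quad(k\in\Z),\qquad V(\xi+s+iy)=O(e^{O(\eta|s|)})\quad(|s|\le\mu,\ y\in\R).
\end{equation}
Choose $\xi_1<\xi_0<\xi_2$ in $X'$ with gaps at least $\ell^{0.78}$. Put $\xi_3=(\xi_1+\xi_2)/2$ and $b=\pi/(\xi_2-\xi_1)$. For $w_0=\xi_3+iy$, integrate $V(w)\,b/\sin(b(w-w_0))$ and $V(w)\,b^2/\sin^2(b(w-w_0))$ over the boundary of the strip $\xi_1<\re w<\xi_2$. We get
\begin{align*}
V(w_0)&=\frac b{2\pi}\int_\R\frac{V(\xi_2+iv)+V(\xi_1+iv)}{\cosh(b(v-y))}\,dv,\\
V'(w_0)&=\frac{b^2}{2\pi}\int_\R\frac{V(\xi_2+iv)-V(\xi_1+iv)}{\cosh^2(b(v-y))}\,dv.
\end{align*}
The integrands extend holomorphically to $|\im v|\le\ell^{0.77}$. There \eqref{onesided} applies and $|\cosh(b(v-y))|\ge\frac12\cosh(b(\re v-y))$. By the Poisson summation formula and a shift of contour, we may replace the integrals by their Riemann sums at the points $y_k$, with an error $O(\exp(-(\beta-O(\eta))\ell^{0.77}))$. So, with $\eps_1=\exp(-\ell^{0.77}/2)$ and $\Gamma_k(y)=b/(\beta\cosh(b(y_k-y)))$,
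\begin{align*}
\re V(\xi_3+iy)&=\sum_{l=1,2}\sum_k\Gamma_k(y)\re V(\xi_l+iy_k)+O(\eps_1),\\
|\re V'(\xi_3+iy)|&\le\Sigma(y)+O(\eps_1),\quad\hbox{where }\Sigma(y)=\sum_{l=1,2}\sum_k\Gamma_k(y)|\re V(\xi_l+iy_k)|.
\end{align*}
We have $\sum_k\Gamma_k(y)=O(1)$ and $V(\xi_3+iy_*)=O(\eps_0)$. Hence the first relation and the one-sided bound in \eqref{onesided} give $\Sigma(y_*)=O(\eps_1)$. As $\Gamma_k(y)\le e^{b|y-y_*|}\Gamma_k(y_*)$, both $\re V$ and $\partial_y\im V=\re V'$ are $O(\eps_1e^{b|y-y_*|})$ at $\xi_3+iy$. Since $2\pi\rho b\le\ell^{0.23}$, we conclude that
$$V(\xi_3+iy)=O(\eps_2)\ \hbox{ for }|y-y_*|\le2\pi\rho,\qquad\eps_2=\exp(-\ell^{0.76}).$$

\smallskip
\noindent\textit{Step 3: conclusion.} The periodicity of $G$ now forces $\beta\rho=k+O(\eps_2)$ for an integer $1\le k\le\ell^2$. Put $c'=c\exp((\beta-k/\rho)(\xi_3+iy_*))$. The periodic function $G(w)e^{-kw/\rho}/c'-1$ is $O(\eps_2)$ on $\re w=\xi_3$, and it is $O(1)$ on $\re w=\xi_1$ and $\re w=\xi_2$. By the three lines theorem it is $O(\exp(-\ell^{0.64}))$ on $\re w=\xi_0$. Cauchy's inequality allows us to replace $c'$ by $g_k$. So (b) holds at $\xi_0$, contrary to $\xi_0\in X$.
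\end{proof}

We can now state the result of this section.

\begin{proposition}\label{propgood}
For every $t\in[0,\log\|g\|_{e^{-\tau}}]$ outside a set of measure at most $\ell^{0.995}$, there is $r$ such that $(r,e^t)$ is good for $g$.
\end{proposition}

\begin{proof}
Let $n$ be straight. By Lemma \ref{many}, the pair $(e^{\xi/\rho},e^{t(\xi)})$ is good for all $\xi$ in a compact subset of $I$ of measure at least $\mu-O(\ell^{0.89})$. By \eqref{t}, the image of this set under $t(\cdot)$ has measure at least $\mu-O(\ell^{0.89})$ and lies in $[n\mu-1,(n+1)\mu+2\log\ell]$. So it covers $[n\mu,(n+1)\mu]$ up to measure $O(\ell^{0.89})$. There are $O(\ell^{0.1})$ indices, and those which are not straight account for a length $O(\mu\eta^{-1}\log\ell)$. The exceptional set therefore has measure $O(\ell^{0.99}\log\ell)$.
\end{proof}

\section{Functions of infinite order}\label{infinite}
We fix $0<c<1/10$ and assume that $\ell$ is large in terms of $c$. We keep the notations $\tau$, $\sigma$, $\Lambda=\ell^8$, and we set $\alpha=\ell^{0.995}$. In the next two lemmas, $g$ is as in Section \ref{good}, $(r,\nu)$ is a good pair for $g$ with $M=\|g\|_r\ge e^{c\ell/2}$, and $B=B(r)$. Moreover
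$$F=\Pi e^g=\sum a_nz^n,$$
where $\Pi$ is holomorphic and $\log|\Pi|\le\sqrt M$ on the unit disc. We select one of the alternatives (a), (b) which holds. A positive integer $q$ is \textit{admissible} if $q\le e^{\alpha/10}$ in case (a), and if $q\le\ell^2$ in case (b). We are interested in the classes $j$ modulo $q$ such that
\begin{equation}\label{small}
\log\|S_{q,j}F\|_r\le B-\frac M{q^2\ell^{11}}.
\end{equation}
By (G1) the right-hand side is positive. We first show that small coefficients produce such classes.

\begin{lemma}\label{carlson}
Let $n_0=\lfloor\nu\rfloor$. There are an admissible $q$ and an integer $W\in[\sqrt\nu,\nu]$ with the following property. If $|a_n|\le1$ for at least $\delta W$ integers $n\in[n_0,n_0+W)$, then \eqref{small} holds for at least $(\delta-2/\ell)q$ classes $j$.
\end{lemma}

\begin{proof}
We first choose $q$ and $\theta_0$ such that, with $b=1/(q\ell^2)$ and $T=Mb^2/16$,
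\begin{equation}\label{arcs}
\re g(re^{i\theta})\le B-T\quad\hbox{whenever }\dist(\theta-\theta_0,2\pi\Z/q)\ge b.
\end{equation}
In case (b), take $q=k$ and $\theta_0$ with $g_ke^{ik\theta_0}>0$. In case (a), Dirichlet's theorem provides $q=\lceil1/\sigma\rceil q'$, with $1\le q'\le(14\ell^2)^{\#\Theta}$, such that $\Theta$ lies within $b/2$ of $2\pi\Z/q$. This $q$ is admissible, $b\le\sigma$, and $\theta_0=0$ is suitable.

Put $B_1=B+\sqrt M$, $W=\lfloor Mb/\ell\rfloor$ and $N=\lceil100bW\rceil$. Notice that $Mb^2\ge M^{0.9}$. Under the assumption of the lemma, at least $(\delta-1/\ell)W/(W/q+1)\ge(\delta-2/\ell)q$ classes contain $W/(q\ell)$ or more of the given integers (we may assume $\delta>2/\ell$). Let $j$ be such a class and define
$$A(\zeta)=\frac q{2\pi}\int_{-b}^b(S_{q,j}F)(re^{i(\theta_0+\theta)})e^{-i\zeta\theta}\,d\theta.$$
Then $|A(\zeta)|\le e^{B_1+b|\im\zeta|}$. By \eqref{arcs}, $|a_nr^ne^{in\theta_0}-A(n)|\le e^{B_1-T}$ for all $n\equiv j\bmod q$. Among the given integers of the class $j$, we can select $N$ with mutual distances at least $W/(2\ell N)$. At these points $|A|\le2e^{B_1-T}$. As $N=O(T/\ell)$, Lemma \ref{interp} gives
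$$|A|\le2(24\ell)^Ne^{B_1-T}+2\cdot3^{-N}e^{B_1+7bW}\le e^{B_1-N}\quad\hbox{on }\Delta(n_0,W).$$
Hence $|a_n|r^n\le2e^{B_1-N}$ if $n\equiv j$ and $|n-n_0|\le W$.

For the other indices we have $|n-\nu|\ge W$. We apply Cauchy's inequality on the circles of radii $re^{\pm s}$, where $s=W/(2\ell^4M)$. By (G3),
$$|a_n|r^n\le\exp(B_1-s|n-\nu|+sW/2).$$
Summing, we get $\|S_{q,j}F\|_r\le O(We^{B_1-N}+s^{-1}e^{B_1-sW/2})$. Since $N\ge sW/2\ge M/(5q^2\ell^{10})$, this implies \eqref{small}.
\end{proof}

Inequality \eqref{small} only expresses some cancellation between the largest values of $F$. The next lemma turns it into true smallness, for a smaller modulus.

\begin{lemma}\label{wronski}
Let $q$ be admissible. There is a divisor $p\le\ell^2$ of $q$ such that $S_pg\ne0$ and such that every $j$ satisfying \eqref{small} also satisfies
$$\log\|S_{p,j}F\|_{e^{-2\ell}}\le-M\exp(-\ell^{0.996}).$$
\end{lemma}

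\begin{proof}
Put $r_1=re^{1/\rho}$ and $r_2=re^{2/\rho}$, and choose $z_0$ with $|z_0|=r$ and $\re g(z_0)=B$.

\smallskip
\noindent\textit{Step 1: choice of $p$.} We define below $p$, a non-zero function $u$ equal to $S_pg$ or to one of its terms, and numbers $A$ and $T$. We then denote by $\omega_1=1,\omega_2,\dots,\omega_K$ representatives of those cosets of $\U_p$ in $\U_q$ for which $\re u(\omega z_0)\ge B-T$, and we put $u_i(z)=u(\omega_iz)$. We shall have
\begin{equation}\label{choice}
\begin{gathered}
A\ge2M\exp(-\ell^{0.996}),\qquad\|g-u\|_{r_2}\le A/2,\qquad K\le\ell,\\
A\Lambda^{2K+2}\le T\le M/(q^2\ell^{11}),\qquad\|u_i-u_l\|_r>A\Lambda^{2K}\quad(i\ne l).
\end{gathered}
\end{equation}
Observe that (G2) and the three circles theorem give, for $x\ge0$,
\begin{equation}\label{three}
\|g-u\|_r\le Me^{-x}\ \Longrightarrow\ \|g-u\|_{r_2}=O\big(Me^{-x(1-2/\sqrt\ell)}\big).
\end{equation}

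In case (b), take $p=\gcd(q,k)$, $u=g_kz^k$, $A=Me^{-\sqrt\ell/2}$ and $T=M\ell^{-15}$. The argument of $u(z_0)$ is $O(e^{-\sqrt\ell/2})$, and $|\arg\omega^k|\ge2\pi/\ell^2$ for $\omega\in\U_q\setminus\U_p$. So $K=1$ and \eqref{choice} holds.

In case (a), let $\mathcal G_n$, $n\ge1$, be the group generated by the $\omega\in\U_q$ such that $\|g(\omega\,\cdot)-g\|_r\le Me^{-n\alpha}$. Since $|g_k|r^k\le2e^{\ell-k\tau}$ for all $k$, there is $k\le\ell^2$ with $|g_k|r^k\ge M/(2\ell^2)$. The generators of $\mathcal G_1$ then satisfy $|\omega^k-1|\le2\ell^2e^{-\alpha}<1/q$, that is $\omega^k=1$. Thus $\#\mathcal G_1\le\ell^2$. The groups decrease, so $\mathcal G_n=\mathcal G_{n+1}=\U_p$ for some $n\le1+2\log_2\ell$ and some divisor $p\le\ell^2$ of $q$. Take
$$u=S_pg,\qquad A=Me^{-(n+0.9)\alpha},\qquad T=Me^{-\alpha/2}.$$
Every element of $\U_p$ is a product of at most $p$ generators of $\mathcal G_{n+1}$. Hence $\|g-u\|_r\le\ell^2Me^{-(n+1)\alpha}$, so that $u\neq0$, and $\|g-u\|_{r_2}\le A/2$ by \eqref{three}. Next, $\re g(\omega_iz_0)\ge B-2T$. By (a), the argument of $\omega_iz_0$ is within $3e^{-\alpha/4}<\pi/q$ of $\Theta$. Therefore $K\le\ell^{0.99}$ and $\Lambda^{2K+2}\le e^{\alpha/2}$. Finally, for $i\ne l$ we have $\omega_i/\omega_l\notin\mathcal G_n$, whence $\|u_i-u_l\|_r\ge Me^{-n\alpha}-A$. This proves \eqref{choice}.

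\smallskip
\noindent\textit{Step 2: a small Wronskian.} Let $j$ satisfy \eqref{small} and put $H=S_{p,j}(\Pi e^{g-u})$. Then $S_{p,j}F=He^u$ and $\|H\|_{r_2}\le e^A$. By the Schwarz lemma, $r\ge e^{-2\ell}$ and $\|u\|_{e^{-2\ell}}\le1$. So it suffices to prove that
\begin{equation}\label{goal}
\|H\|_r\le e^{-A}.
\end{equation}
We rescale the variable so that $r_1=1$. Then $r=1-\kappa$ with $\ell^{-2}\le\kappa\le2/3$, and $r_2\ge1+\ell^{-2}$. Since $|u|\le2e^\ell$, the function $u$ varies by at most $1$ on any disc of radius $4e^{-3\ell}$ centered in $\Delta_1$. Put $H_i(z)=H(\omega_iz)$. For $J\subset\{1,\dots,K\}$, let $\mathcal W_J$ be the Wronskian of $(H_ie^{u_i})_{i\in J}$ divided by $\prod_{i\in J}e^{u_i}$, with $\mathcal W_\emptyset=1$. By Cauchy's inequalities on the above discs, the entries $e^{-u_i}(H_ie^{u_i})^{(m)}$, $m<K$, are bounded by $e^{A+O(\ell^2)}$ on $\Delta_1$. Thus
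\begin{equation}\label{upperW}
\|\mathcal W_J\|_1\le e^{2KA}.
\end{equation}
Now we have
$$\frac qp\,S_{q,j}F(z)=\sum_{\omega\in\U_q/\U_p}\omega^{-j}H(\omega z)e^{u(\omega z)}.$$
Let $\Delta(z_1,2e^{-3\ell})$ be the disc contained in $\Delta_r$ and passing through $z_0$. On this disc, by \eqref{small} and the definition of the $\omega_i$, the function $\Phi=\sum_{i\le K}\omega_i^{-j}H_ie^{u_i}$ satisfies $|\Phi|\le2qe^{B-T+A+1}$, while $\re u_1\ge B-A-1$. The full Wronskian is unchanged if $H_1e^{u_1}$ is replaced by $\Phi$. So Cauchy's inequalities give
$$|\mathcal W_{\{1,\dots,K\}}|\le e^{-T+3A+2KA}\le e^{-T/2}\quad\hbox{on }\Delta(z_1,e^{-3\ell}).$$
By Lemma \ref{disc}(i), \eqref{upperW} and \eqref{choice}, the inequality
\begin{equation}\label{minimal}
\|\mathcal W_J\|_r\le\exp(-A\Lambda^{2\#J-2})
\end{equation}
holds for $J=\{1,\dots,K\}$.

\smallskip
\noindent\textit{Step 3: a minimal family.} Let $J$ be a minimal non-empty set satisfying \eqref{minimal}, and let $s=\#J$. If $s=1$, we get \eqref{goal}. Otherwise choose $i\ne l$ in $J$ and put $X=\mathcal W_{J\setminus\{i\}}$, $Y=\mathcal W_{J\setminus\{l\}}$. Jacobi's identity for Wronskians reads
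\begin{equation}\label{jacobi}
u_i'-u_l'=\frac{X'}X-\frac{Y'}Y\pm\frac{\mathcal W_J\,\mathcal W_{J\setminus\{i,l\}}}{XY}.
\end{equation}
By minimality, Lemma \ref{disc}(ii) applies to $e^{-2KA}X$ and $e^{-2KA}Y$ with $A'=3KA\Lambda^{2s-4}$ in place of $A$. We find a circle, of radius in $[1-\kappa,1-\kappa/2]$, on which $|X|,|Y|\ge e^{-\Lambda A'}$ and $|X'/X|,|Y'/Y|\le\Lambda A'$. On this circle, the three circles theorem gives $|\mathcal W_J|\le\exp(2KA-A\Lambda^{2s-2}/3)$. So the last term of \eqref{jacobi} has modulus at most $1$, and $|u_i'-u_l'|\le3\Lambda A'$ there. Since $u_i(0)=u_l(0)$, we deduce $\|u_i-u_l\|_r\le3\Lambda A'\le A\Lambda^{2K}$, contrary to \eqref{choice}.
\end{proof}

Combining these lemmas, we can replace the bound $e^\ell$ on $g$ by $e^{\ell/2}$, with a very small loss on the radius.

\begin{proposition}\label{halving}
Let $\Pi$ and $g$ be holomorphic on the unit disc, with $g(0)=0$, $|g|\le e^\ell$, $\log|\Pi|\le e^{c\ell/4}$ and $\|g\|_{e^{-2\tau}}>e^{\ell/2}$. Let $F=\Pi e^g=\sum a_nz^n$ and $\delta>2/\ell$. Assume that one of the following conditions holds.
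\begin{enumerate}[(i)]
\item For all $t$ in a subset of $[c\ell,\ell/2]$ of measure at least $c\ell$, and for all integers $W\in[e^{t/2},e^t]$, we have $|a_n|\le1$ for at least $\delta W$ integers $n\in[\lfloor e^t\rfloor,\lfloor e^t\rfloor+W)$.
\item There is $q\le\ell^2$ such that $|S_{q,j}F|\le1$ on the unit disc for at least $\delta q$ classes $j$.
\end{enumerate}
Then there is $d\le\ell^2$, dividing $q$ in case {\rm(ii)}, such that $h=g-S_dg$ satisfies
$$\|h\|_{e^{-2\tau}}\le e^{\ell/2}\quad\hbox{and}\quad\|S_{d,j}(\Pi e^h)\|_{e^{-2\tau}}\le e^{-\ell}$$
for at least $(\delta-2/\ell)d$ classes $j$ modulo $d$.
\end{proposition}

\begin{proof}
Let $\mathcal P(d,t)$ be the following property: $\log\|S_{d,j}F\|_{e^{-2\ell}}\le-e^t$ for at least $(\delta-2/\ell)d$ classes $j$. Notice that reducing a set of classes modulo a divisor does not decrease their proportion.

By Proposition \ref{propgood}, there is a good pair with $\log\nu\in[c\ell,\ell/2]$, and in case (i) we may take $\log\nu$ in the given subset. We apply Lemmas \ref{carlson} and \ref{wronski} in case (i), and Lemma \ref{wronski} alone in case (ii). This yields $\mathcal P(d,c\ell-\ell^{0.997})$ for some $d\le\ell^2$, which divides $q$ in case (ii).

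Suppose now that $\mathcal P(d,t)$ holds, with $d\le\ell^2$ and $3c\ell/4\le t\le c\ell$. Put $h=g-S_dg$, so that $|h|\le2e^\ell$, and $t'=t-\sqrt\ell$. Let $x\in[-\ell,-\tau]$ be maximal such that $\|h\|_{e^x}\le e^{t'}$. For the classes given by $\mathcal P(d,t)$, the function $S_{d,j}(\Pi e^h)=e^{-S_dg}S_{d,j}F$ is bounded by $\exp(1-e^t)$ on $\Delta_{e^{-2\ell}}$ and by $\exp(2e^{t'})$ on $\Delta_{e^x}$. With $x'=x-\ell^{-2}$, the three circles theorem gives
\begin{equation}\label{extend}
\log\|S_{d,j}(\Pi e^h)\|_{e^{x'}}\le2e^{t'}-\frac{e^t-1}{2\ell^3}\le-\ell.
\end{equation}
If $x=-\tau$, the proof is finished.

Otherwise $\|h\|_{e^x}=e^{t'}$, and $\|h\|_{e^{x'}}\ge e^{t'-1}$ by \eqref{slope}. Proposition \ref{propgood} provides a good pair $(r,\nu)$ for $h$ with $\log\nu\in[t'-2\ell^{0.995},t'-2]$. Since $\|h\|_r\le2\nu$, we have $r<e^{x'}$. By \eqref{extend}, we may apply Lemma \ref{wronski} to $\Pi e^h$ with $q=d$. We get a divisor $p$ of $d$ with $S_ph\ne0$, so $p\ne d$. As $S_{p,j}F=e^{S_dg}S_{p,j}(\Pi e^h)$, property $\mathcal P(p,t-\ell^{0.997})$ holds.

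The modulus is at least halved each time this second case occurs. So it occurs at most $2\log_2\ell$ times, during which $t$ stays above $3c\ell/4$, and we eventually reach the first case.
\end{proof}

We now iterate this proposition.

\begin{proposition}\label{coeff}
Let $f=\Pi e^g=\sum a_nz^n$, where $\Pi$ and $g$ are entire and $\Pi$ has finite order. Assume that $f$ satisfies \eqref{noclass} and that, for some $\gamma>0$, the set $E=\{n:|a_n|\le n^{-\gamma n}\}$ has positive lower logarithmic density. Then $g$ is a polynomial.
\end{proposition}

\begin{proof}
We may assume that $g(0)=0$. Fix $0<\delta<\underline d_{\log}(E)$ and $c=\delta/100$. Let $\lambda\ge1/\gamma$ be larger than the order of $\Pi$, and let $A\ge4\lambda/c$ be an integer. We shall prove that $g$ has degree at most $A$.

Let $R$ be large, and choose $s\in\N$ such that $L=2^sA\log R$ satisfies $\|g\|_R\le e^L$. We let $\ell$ run through $L,L/2,\dots,A\log R$, and we set
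$$R_L=R,\quad R_{\ell/2}=R_\ell\exp(-2\ell^{-0.001}),\qquad\delta_L=\delta/8,\quad\delta_{\ell/2}=\delta_\ell-3/\ell.$$
For $R$ large enough, whatever $s$ may be, we have $R_\ell\ge R/2$, $\delta_\ell\ge\delta/10$ and $\log\|\Pi\|_R\le R^\lambda\le e^{c\ell/4}$ for all these $\ell$. We construct functions $h_\ell$ and moduli $d_\ell\in\N\cup\{\infty\}$, with $d_{\ell/2}\le d_\ell$, such that:
\begin{enumerate}[(1)]
\item $h_\ell$ is obtained from the series of $g$ by deleting some terms of degree at least $d_\ell$, and $\|h_\ell\|_{R_\ell}\le e^\ell$;
\item if $d_\ell<\infty$, then $\|S_{d_\ell,j}(\Pi e^{h_\ell})\|_{R_\ell}\le1/R$ for at least $\delta_\ell d_\ell$ classes $j$.
\end{enumerate}
We start from $h_L=g$ and $d_L=\infty$. If $\|h_\ell\|_{R_{\ell/2}}\le e^{\ell/2}$, we keep the same function and the same modulus. Otherwise Proposition \ref{halving} applies to $z\mapsto(\Pi e^{h_\ell})(R_\ell z)$. Indeed, there are three cases.

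\smallskip
$\bullet$ If $d_\ell\le\ell^2$, condition (ii) holds with $q=d_\ell$ and proportion $\delta_\ell$.

$\bullet$ If $\ell^2<d_\ell\le e^{\ell/10}$, then by (2) the coefficients are bounded by $1$ on at least $\delta_\ell d_\ell$ classes modulo $d_\ell$. So condition (i) holds for all $t\in[\ell/4,\ell/2]$, with proportion $\delta_\ell-1/\ell$.

$\bullet$ If $d_\ell>e^{\ell/10}$, then by (1) the coefficient of index $n\le e^{\ell/10}$ is $a_nR_\ell^n$. It is bounded by $1$ when $n\in E$ and $n\ge R^\lambda$. By Lemma \ref{sun}, the $t\in[c\ell,\ell/20]$ such that $\lfloor e^t\rfloor\in E^*$ form a set of measure at least $\delta\ell/40-c\ell-O(1)\ge c\ell$. So condition (i) holds with proportion $\delta/8$.

\smallskip
\noindent In each case we get a modulus $d\le d_\ell$. We put $d_{\ell/2}=d$ and $h_{\ell/2}=h_\ell-S_dh_\ell$, which completes the construction.

Suppose now that $\mathcal K=\{k>A:g_k\ne0\}$ is not empty. Let $d_0=\gcd\mathcal K$, and choose $k_1$ such that $\mathcal K\cap[1,k_1]$ already has greatest common divisor $d_0$. The last function $h_\ell$ is bounded by $R^A$ on $\Delta_{R/2}$. If $R$ is large, it cannot contain a term $g_kz^k$ with $k\in\mathcal K\cap[1,k_1]$. Hence there is a step at which $d_\ell>k_1\ge d_{\ell/2}=:d$. At this step $h_\ell$ still contains all the terms of $g$ of degree at most $k_1$, and for some $j$
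$$|S_{d,j}(\Pi e^{h_\ell})|\le|e^{S_dh_\ell}|/R\quad\hbox{on }\Delta_{R/2}.$$
All subseries of $g$ are dominated by $\sum|g_k||z|^k$. So we may let $R\to\infty$ along a sequence on which $d$ and $j$ are constant and $h_\ell$ converges in $H(\C)$. The limit is $P+u$, where $P=\sum_{k\le A}g_kz^k$ and $u$ is a subseries of $g-P$ containing all its terms of degree at most $k_1$. We obtain $S_{d,j}(\Pi e^{P+u})=0$. With $p=\gcd(d,d_0)$ and $\varphi=S_{p,j}(\Pi e^P)$, this means that
$$\sum_{\omega\in\U_d/\U_p}\omega^{-j}\varphi(\omega z)e^{u(\omega z)}=0.$$
The order of $\varphi$ is at most $A$. For $\omega,\omega'$ in different cosets, $u(\omega z)-u(\omega'z)$ is non-zero by the choice of $k_1$, and all its terms have degree larger than $A$. So its exponential has order larger than $A$, and Theorem \ref{borel} gives $\varphi=0$. Since $g-P$ is a function of $z^p$, we get $S_{p,j}f=\varphi e^{g-P}=0$. This contradicts \eqref{noclass}.
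\end{proof}

We are ready to prove our main result.

\begin{theorem}\label{main}
Let $f$ be a frequently hypercyclic, or more generally a log-frequently hypercyclic, entire function for $D$. Then, for every $a\in\C$,
$$\limsup_{r\to+\infty}\frac{n_{f-a}(r)}r>0,$$
and the exponent of convergence of the zeros of $f-a$ is equal to the order of $f$, finite or not. In particular, $f$ takes every complex value infinitely often.
\end{theorem}

\begin{proof}
Since $D^n(f-a)=D^nf$ for $n\ge1$, we may assume that $a=0$. If the exponent of convergence is infinite, both assertions are clear. Otherwise $f=\Pi e^g$, with $\Pi$ of finite order and $g$ entire. The set $\{n:|f^{(n)}(0)|<1\}$ has positive lower logarithmic density, and on this set the Taylor coefficients of $f$ are bounded by $1/n!\le n^{-n/2}$. By \eqref{noclass} and Proposition \ref{coeff}, $g$ is a polynomial. Thus $f$ has finite order and Proposition \ref{propfinite} applies.
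\end{proof}

\section{A zero-free function which is upper frequently hypercyclic}\label{examples}
We end with two limitations to any improvement of Theorem \ref{main}. The first one concerns the number of zeros and follows directly from \cite{BM}.

\begin{proposition}\label{sharp}
For every $\eps>0$ there is a frequently hypercyclic function $f$ such that $\limsup n_f(r)/r\le\eps$.
\end{proposition}

\begin{proof}
By \cite[Theorem 1.3]{BM}, any compact convex set containing a non-trivial arc of the unit circle contains the conjugate indicator diagram of some frequently hypercyclic function $f$ of exponential type. We take the set $\Delta(1,\eps/e)$. Then $e^{-z}f(z)$ has exponential type at most $\eps/e$, and Jensen's formula on $\Delta_{er}$ gives $n_f(r)\le\eps r+o(r)$.
\end{proof}

The second one concerns the density. It is known that upper frequent hypercyclicity lends itself to Baire arguments \cite{BR,BoG}, and this allows us to strengthen Theorem \ref{herzog}.

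\begin{theorem}\label{upper}
The set of $g\in H(\C)$ such that $e^g$ is upper frequently hypercyclic is residual in $H(\C)$.
\end{theorem}

\begin{proof}
Let $f_0$ be frequently hypercyclic. Let $(U_i)$ be a countable basis of $H(\C)$, where $U_i$ is an open ball for a norm $\|\cdot\|_{r_i}$. Choose $\delta_i>0$ smaller than the lower density of $N(f_0,U_i)$. The sets
$$O_{i,m}=\{g\in H(\C):\ \#(N(e^g,U_i)\cap[1,N])>\delta_iN\hbox{ for some }N\ge m\}$$
are open, and $e^g$ is upper frequently hypercyclic when $g$ belongs to all of them. It remains to see that they are dense.

Let $g_0\in H(\C)$, $R>r_i$ and $\eps>0$. Since polynomials are dense, there is a polynomial $P$ such that $f_0+P=e^v$ near $\Delta_R$, with $v$ holomorphic there and $\|v-g_0\|_R<\eps$. The sets $N(f_0+P,U_i)$ and $N(f_0,U_i)$ differ by finitely many integers. So there is $N\ge m$ such that $D^n(f_0+P)\in U_i$ for more than $\delta_iN$ integers $n\in[1,N]$. If $g$ is a Taylor polynomial of $v$ of high enough degree, then $\|g-g_0\|_R<\eps$ and, by Cauchy's inequalities, $D^ne^g\in U_i$ for the same integers $n$. Thus $g\in O_{i,m}$.
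\end{proof}

\end{document}
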